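\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\bv}{\mathsf{v}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Rg}{\mathcal{R}}

\begin{document}

\title[Dwork-type congruences via exact polynomials]
{Dwork-type congruences for vertex functions via exact polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dwork-type congruences of Smirnov and Varchenko
for the $p$-adic approximations $\T_s(z)$ of the vertex function of
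$T^*\Gr(k,n)$. We show that a $2\times 2$ determinant of polynomial
superpotentials is a sum of derivatives modulo $p^s$. The congruence is then
read off from one coefficient. The proof uses no ghosts, no $q$-deformation
and no Cartier operator.
\end{abstract}

\maketitle

{\small\noindent{\it Key words\/}: Dwork-type congruences; vertex functions;
superpotentials; exact forms.\par}

\section{Introduction}

\subsection{}
The vertex function $\Ver(z)$ of $X=T^*\Gr(k,n)$ is a generating series of
equivariant counts of quasimaps to $X$, see \cite{Oko17}. Smirnov and
Varchenko \cite{SV23} approximated a specialization of this series
$p$-adically by polynomials $\T_s(z)\in\Z[z]$, $s=0,1,\dots$. Each $\T_s(z)$
is, up to sign, one coefficient of an explicit polynomial $\Phi_s(x,z)$ built
from the quiver of the $3D$-mirror of $X$. Their main result,
\cite[Theorem 5.1]{SV23}, is the following analog of Dwork's congruences for
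hypergeometric series \cite{Dwo69}.

\begin{thm}[Theorem \ref{main}]
For every $s\geq 1$,
$$
\frac{\T_{s+1}(z)}{\T_s(z^p)}\equiv\frac{\T_{s}(z)}{\T_{s-1}(z^p)} \pmod{p^s}.
$$
\end{thm}

The purpose of this note is to give a simpler, self-contained proof under the
same hypotheses.

\subsection{}
We know of two earlier proofs. The one in \cite{SV23} uses the ghosts of
\cite{MV16,VZ21}. It defines auxiliary polynomials by a recursion, proves that
they are divisible by growing powers of $p$, expands $\T_s$ in terms of them and
of all earlier $\T_j$, and ends with a telescoping induction. Koroteev
\cite{Kor26} recently applied this method to complete flags.

The proof of Kartik and Smirnov \cite{KS25} constructs a skew-symmetric
$q$-deformation of $\Phi_s$, factors its coefficients at the roots of unity of
orders $p,\dots,p^s$, and specializes the resulting divisibility to $q=1$. It
also gives a $q$-analog of the theorem, which we do not consider.

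Both proofs compute, at every intermediate level $l$, a coefficient of a product
$G(x)H(x^{p^l})$ as a sum over a product of symmetric groups, and then factor
this sum.

\subsection{}
Our proof needs no such computation and compares only adjacent levels. Let
$A_s(x)$ be $\Phi_s(x,z)$ times the product of the $x$-variables, and let
$B_s(x)$ be obtained from $A_{s-1}(x)$ by the substitution
$(x,z)\mapsto(x^p,z^p)$. Consider
$$
W_s=A_s(x)B_s(y)-B_s(x)A_s(y).
$$
Call a polynomial \emph{exact modulo $p^s$} if it is congruent modulo $p^s$ to a
sum of Euler derivatives in $x$ and $y$. Two observations alternate.
\begin{itemize}
\item $W_s$ has no monomial with all exponents divisible by $p^s$. So if $W_s$
is exact modulo $p^{s-1}$, it is exact modulo $p^s$.
\item Modulo $p^s$, the polynomial $W_{s+1}$ is $W_s$ times a $p^s$-th power. So
if $W_s$ is exact modulo $p^s$, then so is $W_{s+1}$.
\end{itemize}
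Hence $W_s$ is exact modulo $p^s$ for all $s$, and the theorem follows by taking
one coefficient. The argument takes place in a polynomial ring over $\Z$ and
involves no division.

\subsection{}
Several ingredients are borrowed. Lemmas \ref{skew} and \ref{norm} are
Lemmas 5.6 and 4.3 of \cite{SV23}. We reprove them, using the same symmetry and
the same ordering of variables. The use of exact forms for congruences of this
kind goes back to Katz \cite{Kat85}.

The work closest in spirit is that of Beukers and Vlasenko \cite{BV21}, who treat
powers of a Laurent polynomial with invertible Hasse--Witt matrix. The
coefficient criterion for exactness is in \cite[\S2]{BV21}. The fact that
multiplying by a $p^s$-th power and taking a suitable coefficient kills
derivatives modulo $p^s$ is in \cite[\S5]{BV21}; for $s=1$ it also underlies
\cite{SchV19}. Beukers and Vlasenko obtain the exactness they need from the
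Cartier operator on a $p$-adically completed module of rational functions, which
they split by successive approximation \cite[\S\S3--4]{BV21}. Here the determinant
$W_s$ and the induction above replace that construction. To our knowledge this
step is new.

\section{The polynomials $\T_s(z)$}

\subsection{Polynomial superpotentials}
As in \cite{SV23}, fix integers $k\geq1$ and $n\geq 2k$, a rational number
$\omega=r/q\leq 1/2$ with $r,q$ positive integers, and an odd prime
$p\equiv1\pmod q$. For $s\geq0$ set
$$
m_s=(p^s-1)\,\omega\in\Z,\qquad\text{so that}\qquad 0\leq 2m_s<p^s .
$$
Let $\bv_i=\min(i,k,n-i)$ for $0\leq i\leq n$. We use variables $x=(x_{i,j})$
with $1\leq i\leq n-1$ and $1\leq j\leq\bv_i$, and call
$x_{i,1},\dots,x_{i,\bv_i}$ the \emph{$i$-th column}. Put
\begin{gather*}
P=\prod_{i,j}x_{i,j},\qquad
\Delta=\prod_{i=1}^{n-1}\ \prod_{1\leq a<b\leq\bv_i}(x_{i,b}-x_{i,a}),\\
L=\prod_{i=1}^{n-2}\prod_{a=1}^{\bv_i}\prod_{b=1}^{\bv_{i+1}}(x_{i,a}-x_{i+1,b})
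\cdot\prod_{a=1}^{k}(z-x_{k,a})(1-x_{n-k,a}).
\end{gather*}
The polynomial $L$ is symmetric in each column, and
\begin{equation}\label{degL}
\deg_{x_{i,j}}L=\bv_{i-1}+\bv_{i+1}+\delta_{i,k}+\delta_{i,n-k}=2\bv_i .
\end{equation}
The polynomial superpotential of \cite[\S4.1]{SV23} is
$\Phi_s=P^{p^s-1-m_s}\Delta^{p^s-2m_s}L^{m_s}$. It is convenient to shift all
exponents by one and work with
\begin{equation}\label{Psi}
\Psi_s(x,z)=P\,\Phi_s=P^{p^s-m_s}\Delta^{p^s-2m_s}L^{m_s}.
\end{equation}
Since $m_{s+1}-m_s=p^sm_1$, we have
\begin{equation}\label{rec}
\Psi_{s+1}=\Psi_s\,f^{p^s},\qquad\text{where}\quad
f=P^{p-1-m_1}\Delta^{p-1-2m_1}L^{m_1}\in\Z[x,z].
\end{equation}

\subsection{The $p$-adic approximations}
For a vector $u=(u_{i,j})$ of nonnegative integers write
$x^u=\prod x_{i,j}^{u_{i,j}}$. Let $d$ be the vector with $d_{i,j}=j$.

\begin{defn}[{\cite[\S4.2]{SV23}}]
For $s\geq0$ set
$$
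\tau_s(z)=\coeff_{x^{p^sd}}\Psi_s=\coeff_{x^{p^sd-1}}\Phi_s,
\qquad \T_s(z)=(-1)^{Nm_s}\,\tau_s(z).
$$
Here $N$ is an integer depending only on $k$ and $n$, chosen so that
$\T_s(0)=1$, see Lemma \ref{norm}.
\end{defn}

Since $\Psi_0=P\Delta$, we have $\T_0=\tau_0=1$. The value of $N$ will have no
effect on the congruences.

Put $c_u=\operatorname{sgn}(\pi)$ if $u$ is obtained from $d$ by a permutation
$\pi$ within the columns, and $c_u=0$ otherwise. In particular $c_d=1$.

\begin{lem}\label{skew}
For all $s\geq0$ and all $u$ we have $\coeff_{x^{p^su}}\Psi_s=c_u\,\tau_s(z)$.
\end{lem}

\begin{proof}
By \eqref{degL} and \eqref{Psi}, the exponent of $x_{i,j}$ in any monomial of
$\Psi_s$ is positive and is at most
$$
(p^s-m_s)+(\bv_i-1)(p^s-2m_s)+2\bv_im_s=\bv_ip^s+m_s<(\bv_i+1)p^s .
$$
So the coefficient vanishes unless $1\leq u_{i,j}\leq\bv_i$ for all $i,j$. As
$p^s-2m_s$ is odd, $\Psi_s$ is skew-symmetric in each column. Hence the
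coefficient also vanishes if two entries in a column of $u$ are equal. In the
remaining case $u$ is obtained from $d$ by a permutation within the columns, and
skew-symmetry gives the formula.
\end{proof}

The next lemma serves only to make the denominators in the theorem invertible.

\begin{lem}\label{norm}
There is an integer $N=N(k,n)$ such that $\tau_s(0)=(-1)^{Nm_s}$ for all $s$.
\end{lem}

\begin{proof}
Set $z=0$. Give $x_{i,j}$ the height $|i-k|+2j$, list the variables by
nondecreasing height, and order monomials lexicographically. The lowest term of
a product is the product of the lowest terms. The lowest term of $1-x_{i,j}$ is
$1$. The lowest term of a difference of two variables of distinct heights is the
term containing the higher variable.

The variable $x_{i,j}$ is higher than $j-1$ variables of its own column. It is
higher than $j$ variables of an adjacent column nearer to $k$, and than $j-1$
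variables of an adjacent column farther from $k$. (These variables exist, because
$\bv$ does not decrease toward $k$ and drops by at most one at each step away from
$k$.) For $i=k$ both adjacent columns are farther from $k$, but $L$ has the extra
factor $0-x_{k,j}$. Thus the lowest terms of $\Delta$ and $L$ are
$\prod x_{i,j}^{j-1}$ and $(-1)^N\prod x_{i,j}^{2j-1}$, where $N$ counts the
factors of $L$ whose lowest term has a minus sign. Since
$$
(p^s-m_s)+(j-1)(p^s-2m_s)+(2j-1)m_s=jp^s,
$$
the lowest term of $\Psi_s(x,0)$ is $(-1)^{Nm_s}x^{p^sd}$.
\end{proof}

\section{Dwork-type congruences}

\subsection{The congruences and the infinite product}

\begin{thm}\label{main}
For every $s\geq1$ we have, in $\Z[z]$,
\begin{equation}\label{cross}
\T_{s+1}(z)\,\T_{s-1}(z^p)\equiv\T_s(z)\,\T_s(z^p)\pmod{p^s}.
\end{equation}
Equivalently, in $\Z[[z]]$,
\begin{equation}\label{ratio}
\frac{\T_{s+1}(z)}{\T_s(z^p)}\equiv\frac{\T_{s}(z)}{\T_{s-1}(z^p)}\pmod{p^s}.
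\end{equation}
\end{thm}

The two forms are equivalent because each $\T_s(z^p)$ is a unit of $\Z[[z]]$, by
Lemma \ref{norm}. The proof is in Section \ref{secproof}. We first record how the
product formula \cite[Theorem 5.3]{SV23} follows.

\begin{cor}
The polynomials $\T_s(z)$ converge coefficientwise to a series
$\T_\infty(z)\in\Z_p[[z]]$, and for every $a\geq1$,
$$
\T_\infty(z)\equiv\prod_{i=0}^\infty
\frac{\T_a(z^{p^i})}{\T_{a-1}(z^{p^{i+1}})}\pmod{p^a}.
$$
\end{cor}

\begin{proof}
Let $Q_s(z)=\T_s(z)/\T_{s-1}(z^p)\in1+z\Z[[z]]$. Then
$\T_s(z)=\prod_{i=0}^{s-1}Q_{s-i}(z^{p^i})$, and \eqref{ratio} gives
$Q_j\equiv Q_a\pmod{p^a}$ for $j\geq a$. Hence for $s\geq a$ the polynomial
$\T_s(z)$ is congruent to $\prod_{i\geq0}Q_a(z^{p^i})$ modulo the ideal
$(p^a,z^{p^{s-a+1}})$. Let $s\to\infty$.
\end{proof}

By \cite[Theorem 4.4]{SV23}, the limit $\T_\infty(z)$ is the vertex function
$\Ver(z)$ with equivariant parameters $u_1=\dots=u_n=0$ and
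$\hbar/\epsilon=\omega$. We do not use this identification.

\subsection{Exact polynomials, cf.\ \cite{Kat85,BV21}}
Let $\Rg=\Z[z][t_1,\dots,t_M]$ and $\theta_i=t_i\,\partial/\partial t_i$. For
$s\geq0$, the polynomials \emph{exact modulo $p^s$} are the elements of the
$\Z[z]$-module
$$
\Ex_s=p^s\Rg+\theta_1\Rg+\dots+\theta_M\Rg .
$$
In particular $\Ex_0=\Rg$.

\begin{lem}\label{exact}
Let $s\geq1$ and $G,h\in\Rg$.
\begin{enumerate}
\item[(a)] If $G\in\Ex_s$, then $Gh^{p^s}\in\Ex_s$.
\item[(b)] If $G\in\Ex_s$, then $\coeff_{t^{p^su}}G\equiv0\pmod{p^s}$ for all $u$.
\item[(c)] If $G\in\Ex_{s-1}$ and $\coeff_{t^{p^su}}G=0$ for all $u$, then
$G\in\Ex_s$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Leibniz rule, $(\theta_iH)\,h^{p^s}\equiv\theta_i(Hh^{p^s})\pmod{p^s}$
for any $H\in\Rg$. This gives (a).

Since $\theta_it^w=w_it^w$, the module $\Ex_s$ is spanned over $\Z[z]$ by the
elements $\gcd(p^s,w_1,\dots,w_M)\,t^w$. If $p^s$ divides all $w_i$, this gcd is
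$p^s$, which gives (b). Otherwise it equals $\gcd(p^{s-1},w_1,\dots,w_M)$, which
gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secproof}
For $s\geq1$ put
$$
A_s(x)=\Psi_s(x,z),\quad B_s(x)=\Psi_{s-1}(x^p,z^p),\quad
a_s=\tau_s(z),\quad b_s=\tau_{s-1}(z^p).
$$
Lemma \ref{skew}, applied at levels $s$ and $s-1$, gives
\begin{equation}\label{one}
\coeff_{x^{p^su}}A_s=c_u\,a_s,\qquad \coeff_{x^{p^su}}B_s=c_u\,b_s .
\end{equation}
Raising $f(x^p,z^p)\equiv f(x,z)^p\pmod p$ to the $p$-th power $s-1$ times, we get
$f(x^p,z^p)^{p^{s-1}}\equiv f(x,z)^{p^s}\pmod{p^s}$. So by \eqref{rec},
\begin{equation}\label{two}
A_{s+1}\equiv A_s\,f^{p^s},\qquad B_{s+1}\equiv B_s\,f^{p^s}\pmod{p^s}.
\end{equation}

Let $y$ be a second copy of the variables $x$. We apply Lemma \ref{exact} with
$t=(x,y)$, and write $f(x)$, $f(y)$ for $f(x,z)$, $f(y,z)$. We claim that
$$
W_s:=A_s(x)B_s(y)-B_s(x)A_s(y)\ \in\ \Ex_s\qquad\text{for all } s\geq1 .
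$$
Indeed, $W_1\in\Ex_0$. Suppose that $W_s\in\Ex_{s-1}$. By \eqref{one}, the
coefficient of $x^{p^su}y^{p^sw}$ in $W_s$ is $c_uc_w(a_sb_s-b_sa_s)=0$. So
$W_s\in\Ex_s$ by (c). By \eqref{two},
$$
W_{s+1}\equiv W_s\cdot\big(f(x)f(y)\big)^{p^s}\pmod{p^s},
$$
so $W_{s+1}\in\Ex_s$ by (a). The claim follows by induction.

Now multiply $W_s$ by $f(x)^{p^s}$ alone. By (a) and \eqref{two},
$$
A_{s+1}(x)B_s(y)-B_{s+1}(x)A_s(y)\ \in\ \Ex_s .
$$
Take the coefficient of $x^{p^{s+1}d}\,y^{p^sd}$. By (b) and \eqref{one},
\begin{equation}\label{final}
a_{s+1}b_s\equiv b_{s+1}a_s\pmod{p^s}.
\end{equation}
This is \eqref{cross} with $\tau$ in place of $\T$. Passing to $\T$ multiplies the
left side by $(-1)^{N(m_{s+1}+m_{s-1})}$ and the right side by $(-1)^{2Nm_s}$.
Both signs are $+1$, because $m_{s+1}-m_{s-1}=p^{s-1}(p+1)m_1$ is even. \qed

\begin{example}
Let $k=1$, $n=2$, $\omega=1/2$, $p=3$. Then $A_1=zx^2-(1+z)x^3+x^4$ and $B_1=x^3$.
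The terms $x^3y^3$ cancel in the determinant, and
$$
W_1=(zx^2+x^4)\,y^3-x^3(zy^2+y^4)\equiv
\Big(x\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}\Big)
\big((x^4-zx^2)\,y^3-x^3(y^4-zy^2)\big)
$$
modulo $3$. The resulting congruence is
$$
\T_2(z)=1+16z+36z^2+16z^3+z^4\equiv(1+z)(1+z^3)=\T_1(z)\T_1(z^3)\pmod 3 .
$$
\end{example}

\section{Remarks on the proof}

\subsection{Derivatives}
The derivation of \eqref{final} uses only \eqref{one} and \eqref{two}. Both remain
true for $B_s=\partial\Psi_s/\partial z$ and $b_s=\tau_s'(z)$. The same argument
therefore proves
$$
\frac{\T_{s+1}'(z)}{\T_{s+1}(z)}\equiv\frac{\T_s'(z)}{\T_s(z)}\pmod{p^s},
$$
the analog of the congruence for derivatives of Hasse--Witt matrices in
\cite{Vla18,BV21}.

\subsection{Other quivers}
Outside Lemma \ref{norm} we used only that $L$ is symmetric in each column and has
degree at most $2\bv_i$ in $x_{i,j}$. So \eqref{final} holds for any column sizes,
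any finite set of parameters $z$, and any $L\in\Z[x,z]$ with these two properties.

For instance, take $\bv_i=i$ for $1\leq i\leq n-1$, write $x_{n,b}=z_b$, and let
$$
L=\prod_{i=1}^{n-1}\prod_{a=1}^{i}\prod_{b=1}^{i+1}(x_{i,a}-x_{i+1,b}).
$$
This gives the Dwork congruences for complete flags proved in \cite{Kor26}. There
$\tau_s$ is normalized by dividing by the $m_s$-th power of a fixed signed monomial
in $z$. This changes both sides of \eqref{final} by the same factor, since
$m_{s+1}+pm_{s-1}=m_s+pm_s$.

\end{document}
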